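# Disjointness from Mixing Is Not Preserved by Joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an ergodic system that is disjoint from every weakly mixing system and has an ergodic self-joining with a factor of countable Lebesgue spectrum. This settles the multiplier problem for mixing, mild mixing and absolutely continuous spectrum, left open by Farhangi, Moreira and Zelada. More generally, let $\mathcal Y$ be rigid, $\mathcal U$-generated, of finite rank, or generated by functions of spectral dimension less than one. We find an ergodic $\mathcal X$, disjoint from all weakly mixing systems, such that $\mathcal X\times\mathcal Y$ is a self-joining of $\mathcal X$. We deduce that, apart from trivial cases, disjointness from a spectrally defined class is never preserved by joinings. In the other direction, we show that a system with singular spectrum that is disjoint from all mixing systems is always a multiplier.

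## 1 Introduction

For a class $\mathscr D$ of measure-preserving systems, let $\mathscr D^\perp$ be the class of systems disjoint, in the sense of Furstenberg [7], from every member of $\mathscr D$. A system is a **multiplier** for $\mathscr D^\perp$ if all of its joinings with members of $\mathscr D^\perp$ belong to $\mathscr D^\perp$. The multipliers form a subclass $\mathscr M(\mathscr D^\perp)\subseteq\mathscr D^\perp$, and equality holds exactly when $\mathscr D^\perp$ is closed under joinings.

The model case is the class of K-systems. The systems disjoint from it are those of zero entropy. They are closed under joinings, so every system has a largest factor disjoint from all K-systems, namely its Pinsker factor. It is natural to ask whether other notions of randomness behave in the same way.

Let $\mathcal A\subseteq\mathcal S\subseteq\mathcal M\subseteq\mathcal W$ denote the systems with absolutely continuous spectrum, the mixing, the mildly mixing and the weakly mixing systems. Lemańczyk and Parreau [13] proved that $\mathscr M(\mathcal W^\perp)\ne\mathcal W^\perp$. Farhangi, Moreira and Zelada [5] study a class $\mathcal G$, arising from a theorem of Parreau, whose members are multipliers for $\mathcal S^\perp$. In [5, Section 8] they leave open whether $\mathscr M(\mathscr D^\perp)=\mathscr D^\perp$ for $\mathscr D=\mathcal M,\mathcal S,\mathcal A$. They also ask whether equality can hold for some $\mathscr D\subseteq\mathcal W$ closed under factors, countable products and inverse limits.

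The K-systems form such a class, so the substance of the last question is whether there are others. Our main result excludes a wide range of candidates. The terms in it are recalled in Section 2.

**Theorem 1.** *Let $\mathcal Y$ be a system satisfying one of the following conditions.*

1. *$\mathcal Y\in\mathcal G$; for instance, $\mathcal Y$ is rigid.*
2. *$\mathcal Y$ is generated by functions whose spectral measures are carried by sets of Hausdorff dimension less than $1$.*
3. *$\mathcal Y$ has local rank one; for instance, $\mathcal Y$ is ergodic and aperiodic of finite rank.*

*Then there is an ergodic system $\mathcal X\in\mathcal W^\perp$ such that $\mathcal X\times\mathcal Y$ is isomorphic to a two-fold self-joining of $\mathcal X$. In fact, $\mathcal X$ is disjoint from every system that is disjoint from the dyadic odometer.*

Thus every mixing rank-one transformation can be recovered from two copies of a system that is disjoint from all weakly mixing systems. The same is true of some systems with Lebesgue spectrum.

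**Corollary 2.** *There is an ergodic $\mathcal X\in\mathcal W^\perp$ with an ergodic two-fold self-joining that has a factor of countable Lebesgue spectrum. Consequently $\mathscr M(\mathscr D^\perp)\ne\mathscr D^\perp$ whenever $\mathcal A\subseteq\mathscr D\subseteq\mathcal W$.*

One example therefore settles the three open cases, together with light mixing and all the notions of $\mathcal U$-mixing in [5]. It also shows that an ergodic system need not have a largest factor disjoint from all mixing systems. For arbitrary classes we obtain the following.

**Theorem 3.** *Suppose that $\mathscr D$ and $\mathscr D^\perp$ each contain a nontrivial system, and that $\mathscr M(\mathscr D^\perp)=\mathscr D^\perp$.*

1. *Every member of $\mathscr D$ is mixing and is disjoint from all systems of local rank one. Its maximal spectral type vanishes on every Borel set of Hausdorff dimension less than $1$.*
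2. *The class $\mathscr D$ is not closed under spectral isomorphism.*

In other words, no spectral property gives rise to a dichotomy like that of Pinsker. We do not obtain a complete classification of the classes in Theorem 3; see Section 8.

Our last result shows that the system in Corollary 2 must have an absolutely continuous spectral component.

**Theorem 4.** *Let $\mathcal X$ have singular spectrum, let $\mathcal Z$ be mixing, and let $\mathcal X'$ be arbitrary. If, in a joining of the three systems, $\mathcal Z$ is independent of $\mathcal X$ and independent of $\mathcal X'$, then $\mathcal Z$ is independent of $\mathcal X\vee\mathcal X'$. In particular, for every $\mathscr D\subseteq\mathcal S$, each member of $\mathscr D^\perp$ with singular spectrum belongs to $\mathscr M(\mathscr D^\perp)$.*

### 1.1 Splitting a system between two factors

If $w$ is Haar distributed in a compact group $V$ and $v\in V$, then $w$ and $w+v$ have the same law, while their difference is $v$. We use this with $v$ encoding an orbit of $\mathcal Y$. The difficulty is that $V$ must be large enough to contain the encodings of the orbits, and yet small enough to define a system disjoint from $\mathcal W$.

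We let $V$ depend on a point of the odometer and build it scale by scale. At each scale we move the orbit segments of $\mathcal Y$ slightly, so that they fall into a subgroup with small metric entropy. We then enlarge this subgroup by a few random elements, which force disjointness from weak mixing. The three hypotheses of Theorem 1 are used only for the first step.

The paper is organized as follows. Section 2 collects background. Section 3 introduces compressible families, which formalize the first step, and Section 4 constructs $\mathcal X$ from such a family. Section 5 verifies compressibility in the three cases of Theorem 1. Corollary 2 and Theorem 3 are proved in Section 6, and Theorem 4 in Section 7. Section 8 lists some questions.

### 1.2 Previous work

Glasner and Weiss [10] found non-distal members of $\mathcal W^\perp$. Multipliers for this class were studied in [8, 13, 3]. The closest predecessor of Theorem 1 is the result of Lemańczyk and Parreau quoted above, which is based on Rokhlin cocycle extensions. Our construction is different, and it allows the factor $\mathcal Y$ to be prescribed and to be mixing. For the class of ergodic systems, the multiplier problem was solved in [2].

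Adding a Haar distributed key is the one-time pad. It is classical that self-joinings of Bernoulli shifts have arbitrary zero-entropy factors [18], but Bernoulli shifts are not available inside $\mathcal W^\perp$. Hierarchical linear constraints over an odometer were used by de la Rue [16] in connection with multiple mixing. Proposition 11 says that our extension of the odometer is confined in the sense of Benzoni [1], and the relative product argument in its proof is taken from that theory (see also [11]).

Case 3 of Theorem 1 relies on a theorem of Dvir and Liu [4] from complexity theory. The proof of Theorem 4 adapts Host's method [12] for pairwise independent joinings; here $\mathcal X$ and $\mathcal X'$ need not be independent. The case $\mathscr D=\mathcal A$ of its last assertion is due to Lemańczyk (see [5, Section 6]).

## 2 Preliminaries

### 2.1 Systems, joinings and spectrum

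A **system** $\mathcal Y=(Y,\nu,S)$ is an invertible measure-preserving transformation of a standard probability space. As in [5], systems and joinings are not assumed ergodic.

We use the following standard facts; see [9] and [5, Sections 1 and 2.2]. The class $\mathscr D^\perp$ is closed under factors, and systems with a common nontrivial factor are not disjoint. A system is ergodic if and only if it is disjoint from all identity systems, and two nonergodic systems are never disjoint. An ergodic system is disjoint from $\mathcal Y$ if and only if it is disjoint from almost every ergodic component of $\mathcal Y$.

We write $\mathbb T=\mathbb R/\mathbb Z$, $e(\theta)=e^{2\pi i\theta}$ and $SF=F\circ S$. Let $\Pi$ be the projection-valued measure with $S=\int e(\theta)\,d\Pi(\theta)$. The spectral measure of $F\in L^2(\nu)$ is $\sigma_F(E)=\|\Pi(E)F\|_2^2$. The maximal spectral type of $\mathcal Y$ refers to functions of mean zero. A family of functions **generates** $\mathcal Y$ if the smallest invariant $\sigma$-algebra making them measurable is the full one.

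### 2.2 The class $\mathcal G$ and local rank one

Call $F\in L^2(\nu)$ a **limit vector** if $S^{n_k}g\to F$ weakly for some $g\in L^2(\nu)$ and some sequence with $|n_k|\to\infty$. The class $\mathcal G$ consists of the systems generated by limit vectors. It contains all rigid systems and all the $\mathcal U$-generated systems of [5]. Every system that is not mixing has a nontrivial factor in $\mathcal G$ [5, Section 4].

An ergodic system has **local rank one** if there is $a>0$ with the following property. For every measurable set $A$ and every $\varepsilon>0$, there are arbitrarily tall Rokhlin towers $C$ with $\nu(C)\ge a$ for which some union $A'$ of levels satisfies $\nu(A'\triangle(A\cap C))\le\varepsilon$. Ergodic aperiodic systems of finite rank have this property. These include rank-one transformations and ergodic interval exchanges [6].

### 2.3 Three quoted results

**McDiarmid's inequality** [14]. Let $\Gamma$ be a complex function of $M$ independent random variables. Suppose that changing one variable changes $\Gamma$ by at most $c$. Applying the real inequality to the real and imaginary parts gives
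$$\mathbb P\big(|\Gamma-\mathbb E\Gamma|>x\big)\le4\exp\big(-x^2/(Mc^2)\big).\tag{1}$$

**Salem's theorem** [17]. There is a probability measure $\sigma$ on $\mathbb T$, carried by a compact set of Hausdorff dimension less than $1$, with $\widehat\sigma(n)=O(|n|^{-1/3})$.

**The Dvir–Liu theorem** [4]. For every $\varepsilon>0$ and all large $h$, every Hankel matrix $(b_{s+t})_{0\le s,t<h}$ over $\mathbb F_2$ is the sum of a matrix of rank at most $\varepsilon h$ and a matrix with at most $\varepsilon h$ nonzero entries in each row. This is a weak form of their main theorem, applied to circulant matrices of odd order $2h-1$.

## 3 Compressible families

Let $K$ be either $\mathbb T$ or its subgroup $\{0,\frac12\}$. For $x\in K$, let $\|x\|$ be the distance from $x$ to $0$. On $K^N$ we use the maximum of this quantity over the coordinates. An integer $N\times d$ matrix defines a homomorphism $K^d\to K^N$.

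Fix a system $\mathcal Y$ and an additive group $\mathcal F$ of measurable maps $Y\to K$ with $\mathcal F\circ S=\mathcal F$.

**Definition 5.** An **$\varepsilon$-code of length $N$** for $f\in\mathcal F$ consists of an integer $N\times d$ matrix $L$ and a tuple $g\in\mathcal F^d$ such that

- $\displaystyle\sum_{0\le t<N}\int\|(Lg(y))_t-f(S^ty)\|\,d\nu(y)\le\varepsilon N$, and
- the group $L(K^d)$ has an $\varepsilon$-dense subset with at most $e^{\varepsilon N}$ elements.

Let $\kappa(f)$ be the infimum of those $\varepsilon>0$ for which $f$ has an $\varepsilon$-code. The family $\mathcal F$ is **compressible** if $\kappa(f)=0$ for every $f\in\mathcal F$.

**Lemma 6.** *If $\varepsilon>\kappa(f)$, then $f$ has $\varepsilon$-codes of every sufficiently large length. Moreover,*
$$\kappa(f+f')\le\kappa(f)+\kappa(f')\qquad\text{and}\qquad\kappa(f)\le\int\|f\|\,d\nu .$$

*Proof.* Let $(L,g)$ be an $\varepsilon'$-code of length $N$ with $\varepsilon'<\varepsilon$. For the length $mN+r$, where $0\le r<N$, take the block diagonal matrix with $m$ copies of $L$, followed by $r$ zero rows. Take the tuple $(g,g\circ S^N,\dots,g\circ S^{(m-1)N})$. The error is at most $\varepsilon'mN+r$, so this is an $\varepsilon$-code for large $m$.

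If $(L,g)$ and $(L',g')$ are an $\varepsilon$-code for $f$ and an $\varepsilon'$-code for $f'$ of the same length, then $\big((L\ L'),(g,g')\big)$ is an $(\varepsilon+\varepsilon')$-code for $f+f'$. For the last inequality take $L=0$. ∎

Let $A\le K^m$ be a closed subgroup. A map $\psi:Y\to A$ is **admissible** if $\psi=Hg$ for some $g\in\mathcal F^d$ and some integer matrix $H$ with $H(K^d)\subseteq A$.

**Lemma 7.** *Let $\mathcal F$ be compressible, let $\psi:Y\to A$ be admissible, and let $\ell\ge1$ and $\theta>0$. For all large $M$ there are a closed subgroup $U\le A^M$ and an admissible map $\Psi:Y\to U$ such that $U$ has a $\theta$-dense subset with at most $e^{\theta M}$ elements and*
$$\sum_{0\le j<M}\int\|\Psi(y)_j-\psi(S^{j\ell}y)\|\,d\nu(y)\le\theta M .$$

*Proof.* Write $\psi=H(g_1,\dots,g_d)$, let $C\ge1$ be a Lipschitz constant for $H$, and put $\varepsilon=\theta/(Cd\ell)$. For large $M$, each $g_i$ has an $\varepsilon$-code $(L_i,g^{(i)})$ of length $M\ell$. Define
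$$\Psi(y)_j=H\Big(\big(L_1g^{(1)}(y)\big)_{j\ell},\dots,\big(L_dg^{(d)}(y)\big)_{j\ell}\Big).$$
This is an integer matrix applied to $(g^{(1)},\dots,g^{(d)})$. Let $U\le A^M$ be the image of that matrix. The error is at most $Cd\varepsilon M\ell=\theta M$. The dense subsets of the $d$ codes give a $C\varepsilon$-dense subset of $U$ with at most $e^{d\varepsilon M\ell}\le e^{\theta M}$ elements. ∎

## 4 The construction

This section proves the following statement.

**Theorem 8.** *If $\mathcal Y$ is generated by a compressible family $\mathcal F$, then the conclusion of Theorem 1 holds for $\mathcal Y$.*

Choose a countable subfamily of $\mathcal F$ that generates the $\sigma$-algebra of $Y$. Let $f_1,f_2,\dots$ list its members, each of them infinitely often.

### 4.1 A tower of groups

We will choose lengths $\ell_n=M_n\ell_{n-1}$, with $\ell_0=1$. A **word of level $n$** is an array of elements of $K$ with rows $1,\dots,n$ and columns $0,\dots,\ell_n-1$. For any array $w$, we write $w[t,k]$ for the word of level $k$ formed by its first $k$ rows and the columns $t,\dots,t+\ell_k-1$.

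We will also choose closed groups $V_n$ of words of level $n$ and admissible maps $\Psi_n:Y\to V_n$, starting from the trivial group $V_0$. Given $V_{n-1}$ and $\Psi_{n-1}$, append a free $n$th row by setting
$$A_n=V_{n-1}\times K^{\ell_{n-1}},\qquad\psi_n(y)=\Big(\Psi_{n-1}(y),\ \big(f_n(S^ty)\big)_{0\le t<\ell_{n-1}}\Big).$$
The map $\psi_n:Y\to A_n$ is admissible. By concatenation, elements of $A_n^{M_n}$ are words of level $n$.

Once $V_k$ has been chosen, fix an enumeration of its nontrivial characters. Let $\mathcal C_n$ be the finite set of pairs $(k,\chi)$ where $1\le k<n$ and $\chi$ is among the first $n$ of these characters. For $w,w'\in A_n^{M_n}$, $(k,\chi)\in\mathcal C_n$ and $s\in\ell_k\mathbb Z$, put
$$\Gamma_{k,\chi}(w,w';s)=\sum_{\substack{t\in\ell_k\mathbb Z\\ t,\ t-s\,\in[0,\ell_n)}}\chi(w[t,k])\,\overline{\chi(w'[t-s,k])}.$$

**Proposition 9.** *One can choose powers of two $M_n\ge2^n$, closed subgroups $V_n\le A_n^{M_n}$ and admissible maps $\Psi_n:Y\to V_n$ with the following properties.*

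- **(P1)** *Each of the $M_n$ coordinate projections $V_n\to A_n$ is onto.*
- **(P2)** $\displaystyle\sum_{0\le j<M_n}\int\|\Psi_n(y)_j-\psi_n(S^{j\ell_{n-1}}y)\|\,d\nu(y)\le2^{-n}M_n$.
- **(P3)** *There is a closed set $B_n\subseteq V_n$ of Haar measure at least $1-2^{1-n}$ such that*
$$|\Gamma_{k,\chi}(w,w';s)|\le2^{1-n}\ell_n$$
*for all $w\in B_n$, $w'\in V_n$, $(k,\chi)\in\mathcal C_n$ and $s\in\ell_k\mathbb Z$ with $\ell_{n-1}\le|s|<\ell_n$.*

*Proof.* Assume the earlier stages are complete, and write $A=A_n$, $\ell=\ell_{n-1}$ and $\delta=2^{-n}$. Consider the finitely many characters of $A$ given by
$$x\mapsto\chi(x[r,k]),\qquad(k,\chi)\in\mathcal C_n,\quad r\in\ell_k\mathbb Z\cap[0,\ell).\tag{2}$$
They are nontrivial, by (P1) at the earlier stages. Since $A$ is a closed subgroup of a torus, its torsion is dense. Hence there is $q\ge2$ such that every character in (2) is nontrivial on the finite group $A[q]=\{x\in A:qx=0\}$. Choose $0<\theta\le\delta^2/64$ so small that each of these characters changes by at most $\delta/2$ between points at distance at most $2\theta$.

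Let $M$ be a large power of two, and take $U$ and $\Psi_n$ from Lemma 7 applied to $\psi_n$. This gives (P2). Put
$$U^+=U+\{(x,\dots,x):x\in A\}.$$
The group $U^+$ has a $2\theta$-dense subset $\mathcal N$ with $|\mathcal N|\le Ce^{\theta M}$. Here and below, constants do not depend on $M$.

Choose $r^1,\dots,r^n\in A[q]^M$ with all coordinates independent and uniform. For $a\in(\mathbb Z/q\mathbb Z)^n$ put $R(a)=\sum_ia_ir^i$. Call $a$ *primitive* if $\gcd(a_1,\dots,a_n,q)=1$. Define
$$V_n=U^++\{R(a):a\in(\mathbb Z/q\mathbb Z)^n\},\qquad B_n=U^++\{R(a):a\text{ primitive}\}.$$
Property (P1) holds because $U^+$ contains the diagonal.

For $n\ge2$, the proportion of nonprimitive $a$ is at most $\sum_{p\text{ prime}}p^{-n}\le2^{1-n}$, and for $n=1$ the bound $2^{1-n}$ is trivial. Haar measure on $V_n$ is the image of Haar measure on $U^+\times(\mathbb Z/q\mathbb Z)^n$. So $B_n$ has the required measure.

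It remains to choose the $r^i$. Fix $u,u'\in\mathcal N$, a primitive $a$, an arbitrary $a'$, and $k,\chi,s$ as in (P3). The quantity
$$\Gamma=\Gamma_{k,\chi}\big(u+R(a),\,u'+R(a');\,s\big)$$
is a function of the $M$ independent variables $\rho_j=(r^1_j,\dots,r^n_j)$.

In the term indexed by $t$, the first factor depends only on $\rho_{\lfloor t/\ell\rfloor}$ and the second only on $\rho_{\lfloor(t-s)/\ell\rfloor}$. These two indices differ because $|s|\ge\ell$. Since $a$ is primitive, each $R(a)_j$ is uniform on $A[q]$, so the first factor has mean zero. Thus $\mathbb E\Gamma=0$.

Changing one $\rho_j$ affects at most $2\ell$ terms, and so changes $\Gamma$ by at most $4\ell$. By (1),
$$\mathbb P\big(|\Gamma|>\delta M\ell\big)\le4e^{-\delta^2M/16}.$$
There are at most $C'Me^{2\theta M}\le C'Me^{\delta^2M/32}$ choices of $(u,u',a,a',k,\chi,s)$. For large $M$ we can therefore fix the $r^i$ so that $|\Gamma|\le\delta M\ell$ for every choice.

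Finally, replacing arbitrary $u,u'\in U^+$ by nearest points of $\mathcal N$ changes each of the at most $M\ell$ terms by at most $\delta$. This proves (P3) with $M_n=M$. ∎

### 4.2 The system $\mathcal X$

Let $\Omega$ be the group of $2$-adic integers, with Haar measure and the map $\omega\mapsto\omega+1$. This is the dyadic odometer. We discard the invariant null set $\mathbb Z\subseteq\Omega$. The **$n$-blocks** of $\omega$ are the intervals $[t,t+\ell_n)$ with $\omega+t\equiv0\pmod{\ell_n}$. The $n$-blocks $I_n(\omega)$ that contain $0$ increase to $\mathbb Z$.

Let $\Xi$ be the compact group of arrays $w=(w_i(t))_{i\ge1,\,t\in\mathbb Z}$ with entries in $K$. Let $\sigma$ be the shift, $(\sigma w)_i(t)=w_i(t+1)$. Define
$$V(\omega)=\{w\in\Xi:\ w[t,n]\in V_n\text{ for every }n\text{ and every }n\text{-block }[t,t+\ell_n)\text{ of }\omega\}.$$
By reading $w$ on the blocks $I_n(\omega)$, we identify $V(\omega)$ with an inverse limit of the groups $V_n$. The connecting maps are onto by (P1). Hence, under the Haar measure $m_\omega$ of $V(\omega)$, the word on any $n$-block is Haar distributed in $V_n$. In particular, $m_\omega$ depends measurably on $\omega$.

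Since $\sigma V(\omega)=V(\omega+1)$, we obtain a system
$$\mathcal X=(\Omega\times\Xi,\mu,T),\qquad\mu=\int\delta_\omega\otimes m_\omega\,d\omega,\qquad T(\omega,w)=(\omega+1,\sigma w).$$

**Proposition 10.** *There is a measurable map $\Phi:\Omega\times Y\to\Xi$ such that, almost everywhere,*
$$\Phi(\omega,y)\in V(\omega),\qquad\Phi(\omega+1,Sy)=\sigma\Phi(\omega,y),$$
*and $y$ is a measurable function of $\Phi(\omega,y)$.*

*Proof.* Let $\Phi^n(\omega,y)$ be the array with $n$ rows that carries the word $\Psi_n(S^ty)$ on each $n$-block $[t,t+\ell_n)$ of $\omega$. This map is equivariant.

Append to $\Phi^{n-1}$ the $n$th row $\Phi^{n-1}_n(t)=f_n(S^ty)$. The resulting array carries $\psi_n(S^ty)$ on each $(n-1)$-block starting at $t$. The position of $0$ in its $n$-block is uniform and independent of $y$. Therefore (P2) gives
$$\int\|\Phi^n_i(0)-\Phi^{n-1}_i(0)\|\,d\omega\,d\nu\le2^{-n}\qquad(1\le i\le n),$$
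and by equivariance the same holds in every column. So every entry of $\Phi^n$ converges almost everywhere. Let $\Phi$ be the limit, which is equivariant.

For $n\ge k$, the word of $\Phi^n$ on a $k$-block lies in the closed group $V_k$. Hence $\Phi(\omega,y)\in V(\omega)$. Summing the estimates gives
$$\int\|\Phi_n(0)-f_n(y)\|\,d\omega\,d\nu\le2^{1-n}.$$
Each member of our generating family occurs infinitely often among the $f_n$. It is therefore a limit in measure of functions of $\Phi$, which proves the last assertion. ∎

### 4.3 Disjointness

**Proposition 11.** *Let $\lambda$ be a joining of $\mathcal X$ with a system $\mathcal Z$. If $\omega$ and $z$ are independent under $\lambda$, then $\lambda$ is the product measure.*

*Proof.* For $k\ge1$ and a nontrivial character $\chi$ of $V_k$, define
$$F(\omega,w)=\begin{cases}\chi(w[0,k])&\text{if }\omega\equiv0\pmod{\ell_k},\\0&\text{otherwise.}\end{cases}$$
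Consider the $\sigma$-algebra generated by $\omega\bmod\ell_k$ and the word on $I_k(\omega)$. These $\sigma$-algebras increase with $k$ to the full one. So $L^2(\Omega)$ and the translates of the functions $F$ span a dense subspace of $L^2(\mu)$. It suffices to prove that $\mathbb E_\lambda[F\mid z]=0$ for each $F$.

Let $x=(\omega,w)$ and $x'=(\omega',w')$ be conditionally independent given $z$, with $(x,z)$ and $(x',z)$ both of law $\lambda$. The law $\eta$ of $(x,x')$ is a self-joining of $\mathcal X$. Since $\omega$ is independent of $z$, the variables $\omega$ and $\omega'$ are independent. For every $n$, invariance of $\eta$ gives
$$\big\|\mathbb E_\lambda[F\mid z]\big\|_2^2=\int F(x)\overline{F(x')}\,d\eta=\mathbb E_\eta\Big[\frac1{\ell_n}\sum_{0\le t<\ell_n}F(T^tx)\overline{F(T^tx')}\ \Big|\ \omega\equiv0\ (\mathrm{mod}\ \ell_n)\Big].\tag{3}$$

Take $n$ so large that $(k,\chi)\in\mathcal C_n$, and condition on $\omega\equiv0\pmod{\ell_n}$. Then $w[0,n]$ is Haar distributed in $V_n$. The integer $s\in[0,\ell_n)$ with $\omega'+s\equiv0\pmod{\ell_n}$ is uniformly distributed.

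If $s\notin\ell_k\mathbb Z$, every term of the sum in (3) vanishes. Otherwise, splitting the sum at $t=s$ shows that it equals
$$\Gamma_{k,\chi}\big(w[0,n],\,w'[s,n];\,s\big)+\Gamma_{k,\chi}\big(w[0,n],\,w'[s-\ell_n,n];\,s-\ell_n\big).$$
By (P3), this has modulus at most $2^{2-n}\ell_n$ whenever $w[0,n]\in B_n$ and $\ell_{n-1}\le s\le\ell_n-\ell_{n-1}$. These conditions fail with probability at most $2^{1-n}+2/M_n\le2^{2-n}$. The average in (3) always has modulus at most $1$, so (3) is at most $2^{3-n}$. Now let $n\to\infty$. ∎

*Proof of Theorem 8.* By Proposition 11, $\mathcal X$ is disjoint from every system that is disjoint from $\Omega$. This includes the weakly mixing systems. It also includes the identity systems, so $\mathcal X$ is ergodic.

Consider the equivariant map
$$\big((\omega,w),y\big)\longmapsto\big((\omega,w),\ (\omega,w+\Phi(\omega,y))\big)$$
defined on $\mathcal X\times\mathcal Y$. Since $m_\omega$ is invariant under translation by $V(\omega)$, both marginals of the image measure equal $\mu$. The image is thus a self-joining of $\mathcal X$. The difference of the two arrays is $\Phi(\omega,y)$, which determines $y$. Hence the map is an isomorphism. ∎

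## 5 Three sources of compressibility

Theorem 1 follows from Theorem 8 and Propositions 13, 14 and 15 below.

### 5.1 From real subspaces to subtori

Let $\mathcal H$ be a linear subspace of the real space $L^2(\nu)$ with $S\mathcal H=\mathcal H$. Take $K=\mathbb T$ and $\mathcal F=\{F\bmod1:F\in\mathcal H\}$, and write $\kappa(F)$ for $\kappa(F\bmod1)$. The maps $F/m\bmod1$, for $m\ge1$, determine $F$. So $\mathcal F$ and $\mathcal H$ generate the same factor.

By Lemma 6, $\kappa(F)\le\|F\|_2$ and $\kappa(F)\le m\,\kappa(F/m)$. The second inequality allows us to normalize $F$ when proving that $\kappa(F)=0$.

For a finite set $Q\subseteq\mathbb Z$, put $F^Q(y)=(F(S^ty))_{t\in Q}$. We give $\mathbb R^Q$ the norm $|v|=\big(|Q|^{-1}\sum_tv_t^2\big)^{1/2}$. Call $Q$ an **$\varepsilon$-tile** if some interval $[0,N)$ contains disjoint translates of $Q$ covering at least $(1-\varepsilon)N$ points.

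**Lemma 12.** *Let $F\in\mathcal H$ with $\|F\|_2\le1$, let $0<\varepsilon<1$, and let $Q$ be an $\varepsilon$-tile with $q$ elements. Suppose that a subspace $W\le\mathbb R^Q$ of dimension $d$ satisfies*
$$\int\operatorname{dist}(F^Q,W)^2\,d\nu\le\varepsilon^2\qquad\text{and}\qquad d\log(3q^2/\varepsilon^2)\le\varepsilon q .$$
*Then $\kappa(F)\le2\varepsilon$.*

*Proof.* Let $B$ be a $q\times d$ matrix whose columns form a basis of $W$, orthonormal for the standard inner product. Round each entry of $(q/\varepsilon)B$ to a nearest integer, obtaining a matrix $L$. In operator norm,
$$\|(\varepsilon/q)L-B\|\le(\varepsilon/q)\sqrt{qd}/2\le\varepsilon/2 .$$
The entries of $g=(\varepsilon/q)B^{\mathsf T}F^Q$ belong to $\mathcal H$, and
$$|Lg-F^Q|\le\operatorname{dist}(F^Q,W)+\tfrac\varepsilon2|F^Q| .$$
So the mean error per coordinate is at most $3\varepsilon/2$.

The map $L:\mathbb T^d\to\mathbb T^Q$ has Lipschitz constant at most $2q^2/\varepsilon$. The image of a grid is therefore an $\varepsilon$-dense subset of $L(\mathbb T^d)$ with at most $(3q^2/\varepsilon^2)^d\le e^{\varepsilon q}$ elements.

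On each translate $Q+t$ in the packing of $[0,N)$, use $L$ and $g\circ S^t\bmod1$. On the uncovered points use zero rows; these add at most $\varepsilon N/2$ to the error. The result is a $2\varepsilon$-code. ∎

### 5.2 Limit vectors

Real and imaginary parts of limit vectors are limit vectors, as are their images under $S^{\pm1}$. The next proposition therefore covers case 1 of Theorem 1.

**Proposition 13.** *If $\mathcal H$ is the span of the real limit vectors, then $\mathcal F$ is compressible.*

*Proof.* By Lemma 6, it suffices to treat a weak limit $F$ of translates of a real function $g$ with $\|g\|_2\le1$. Fix $0<\varepsilon<1/3$, an integer $b\ge4/\varepsilon^2$ and a large integer $J\ge8/\varepsilon^2$. From the sequence defining $F$, choose nonzero $n_1,\dots,n_J$ successively so that
$$|n_{j+1}|\ge(Jb/\varepsilon)|n_j|,\qquad|\langle S^{n_i}g-F,\,S^{n_j}g-F\rangle|\le\varepsilon^2/2\quad(i\ne j).$$
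Expanding the square gives
$$\Big\|F-\frac1J\sum_jS^{n_j}g\Big\|_2^2\le\frac4J+\frac{\varepsilon^2}2\le\varepsilon^2.\tag{4}$$

Let $Q=\{\sum_ja_jn_j:0\le a_j<b\}$. These sums are distinct, so $q=b^J$. We claim that $Q$ is an $\varepsilon$-tile. It is a translate of $Q_J$, where $Q_j=\{\sum_{i\le j}a_i|n_i|:0\le a_i<b\}$.

Translates of $Q_1$ tile $[0,b|n_1|)$ exactly. Given a packing of $[0,b|n_j|)$ by translates of $Q_j$, fill $[0,|n_{j+1}|)$ with consecutive copies of it. This loses a further proportion at most $\varepsilon/J$. Repeating the resulting pattern $b$ times gives a packing of $[0,b|n_{j+1}|)$ by translates of $Q_{j+1}$. The claim follows by induction.

Identify $Q$ with $(\mathbb Z/b\mathbb Z)^J$. Let $C_j$ be the operator on $\mathbb R^Q$ that shifts the $j$th coordinate cyclically by one, and put $D=J^{-1}\sum_jC_j$. The vectors $C_jg^Q$ and $(S^{n_j}g)^Q$ agree except where $a_j=b-1$. Their distance in $L^2(\nu;\mathbb R^Q)$ is thus at most $2/\sqrt b\le\varepsilon$. Together with (4), this gives
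$$\int|F^Q-Dg^Q|^2\,d\nu\le(2\varepsilon)^2 .$$

The operator $D$ is normal, with eigenvalues $J^{-1}\sum_je(c_j/b)$ for $c\in(\mathbb Z/b\mathbb Z)^J$. By (1), at most $4e^{-\varepsilon^2J/4}q$ of them have modulus greater than $\varepsilon$. Let $W$ be the sum of the eigenspaces of $DD^{\mathsf T}$ with eigenvalue greater than $\varepsilon^2$. Then $\operatorname{dist}(Dv,W)\le\varepsilon|v|$ for all $v$, so
$$\int\operatorname{dist}(F^Q,W)^2\,d\nu\le(3\varepsilon)^2 .$$
The ratio $\dim W/q$ decays exponentially in $J$, whereas $\log q=J\log b$. For large $J$, Lemma 12 applies with $3\varepsilon$ and gives $\kappa(F)\le6\varepsilon$. ∎

### 5.3 Spectral dimension less than one

If $\sigma_F$ is carried by $E$, then the spectral measures of the real and imaginary parts of $F$ are carried by $E\cup(-E)$. So the next proposition covers case 2.

**Proposition 14.** *Let $\mathcal H$ consist of the real $F\in L^2(\nu)$ for which $\sigma_F$ is carried by a Borel set of Hausdorff dimension less than $1$. Then $\mathcal F$ is compressible.*

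*Proof.* The set $\mathcal H$ is an invariant linear space. Let $F\in\mathcal H$ with $\|F\|_2\le1$, and let $\sigma_F$ be carried by a set $E$ of dimension less than $\alpha<1$. For any $j_0$, we can cover $E$ by dyadic arcs of lengths $2^{-j}$, $j\ge j_0$, using at most $2^{\alpha j}$ arcs of length $2^{-j}$.

Let $E_j$ be the union of the arcs of length $2^{-j}$ and their reflections, with the sets $E_i$, $i<j$, removed. Since $E_j$ is symmetric, $F_j=\Pi(E_j)F$ is real. It lies in $\mathcal H$, and $F=\sum_{j\ge j_0}F_j$ in $L^2$.

Fix $j$, and put $\varepsilon=j^{-2}$, $q=\lfloor\varepsilon2^j/4\rfloor$ and $Q=[0,q)$. Partition $E_j$ into at most $2\cdot2^{\alpha j}$ Borel sets $E_{j,r}$, each lying within distance $2^{-j-1}$ of a point $\theta_r$. For $t\in Q$,
$$\Big\|S^tF_j-\sum_re(t\theta_r)\,\Pi(E_{j,r})F\Big\|_2\le\pi t2^{-j}\le\varepsilon .$$
Take real parts, and let $W$ be the span of the vectors $(\cos2\pi t\theta_r)_{t\in Q}$ and $(\sin2\pi t\theta_r)_{t\in Q}$. We obtain $\int\operatorname{dist}(F_j^Q,W)^2\,d\nu\le\varepsilon^2$, with $\dim W\le4\cdot2^{\alpha j}$.

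Since $\alpha<1$, Lemma 12 applies for all $j\ge j_0$ once $j_0$ is large, and gives $\kappa(F_j)\le2j^{-2}$. By Lemma 6, $\kappa(F)\le\sum_{j\ge j_0}2j^{-2}$. Let $j_0\to\infty$. ∎

### 5.4 Local rank one

**Proposition 15.** *If $\mathcal Y$ has local rank one, then the family of all measurable maps $Y\to\{0,\frac12\}$ is compressible.*

*Proof.* Take $K=\{0,\frac12\}$ and write $\kappa(A)=\kappa(\frac12\mathbf 1_A)$. By Lemma 6, $\kappa(A\triangle A')\le\kappa(A)+\kappa(A')$ and $\kappa(A)\le\nu(A)$.

Fix $0<\varepsilon<1/2$. We first show that $\kappa(A')\le3\varepsilon$ whenever $A'$ is a union of levels of a sufficiently tall tower. Let $h$ be the height. Put $b_t=1$ if the level $t$ lies in $A'$, and $b_t=0$ otherwise, including for $t\ge h$. By the Dvir–Liu theorem, there is a matrix $B$ over $\mathbb F_2$ of rank at most $\varepsilon^2h$ that differs from $(b_{s+t})_{0\le s,t<h}$ in at most $\varepsilon^2h$ entries of each row.

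Let $N=\lceil\varepsilon h\rceil$. If $y$ lies in a level $s\le h-N$, approximate its name $(\mathbf 1_{A'}(S^ty))_{0\le t<N}$ by the first $N$ entries of row $s$ of $B$. This makes at most $\varepsilon N$ errors.

For all other $y$, use the zero word. This is exact unless $y$ lies in one of the top $N$ levels or enters the base of the tower within $N$ steps. Those points have measure at most $2N/h\le4\varepsilon$.

All the approximating words lie in a subspace of $\mathbb F_2^N$ of dimension at most $\varepsilon N$. Let the columns of $L$ be a basis of this subspace, and let $g(y)$ be one half of the coefficient vector of the word assigned to $y$. This is a $3\varepsilon$-code.

Now let $\nu(A)>0$, and let $a$, $C$ and $A'$ be as in the definition of local rank one. A tower of height $h$ satisfies $\nu(C\triangle S^tC)\le2t/h$ for $t\ge0$. By the mean ergodic theorem, $\nu(A\cap C)-\nu(A)\nu(C)\to0$ as $h\to\infty$. We may thus take the tower so tall that $\nu(A\cap C)\ge a\nu(A)/2$ and $\kappa(A')\le3\varepsilon$. The set $A_1=A\setminus C$ then satisfies
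$$\nu(A_1)\le(1-a/2)\,\nu(A),\qquad\kappa(A)\le\kappa(A_1)+4\varepsilon .$$
Iterating with $\varepsilon/2,\varepsilon/4,\dots$ gives $\kappa(A)\le(1-a/2)^n+8\varepsilon$ for every $n$. Hence $\kappa(A)=0$. ∎

This completes the proof of Theorem 1.

## 6 The multiplier property

*Proof of Corollary 2.* We use a Gaussian example of the type introduced by Newton and Parry [15]. Let $\sigma$ be the average of Salem's measure and its reflection. Let $\mathcal Y$ be the system of the stationary real Gaussian process with spectral measure $\sigma$. It is mixing and satisfies condition 2 of Theorem 1.

Let $\mathcal Y_0$ be the factor of even functions of the process. Its space of mean-zero functions is the sum of the Wiener chaoses of orders $2k$, $k\ge1$. These have maximal spectral types $\sigma^{*2k}$.

Since $\sum_n|\widehat\sigma(n)|^4<\infty$, all these measures are absolutely continuous. Since $|\widehat\sigma(n)|<1$ for $n\ne0$, dominated convergence gives $\sum_{n\ne0}|\widehat\sigma(n)|^{2k}\to0$. So $\sigma^{*2k}$ is equivalent to Lebesgue measure for all large $k$, and $\mathcal Y_0$ has countable Lebesgue spectrum.

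Take $\mathcal X$ from Theorem 1. The self-joining $\mathcal X\times\mathcal Y$ is ergodic, because $\mathcal X$ is ergodic and $\mathcal Y$ is mixing. It has $\mathcal Y_0$ as a factor. If $\mathcal A\subseteq\mathscr D\subseteq\mathcal W$, then $\mathcal X\in\mathscr D^\perp$, while this self-joining is not in $\mathscr D^\perp$. ∎

*Proof of Theorem 3.* The class $\mathscr D^\perp$ is closed under factors and, by hypothesis, under joinings. We first show that $\mathscr D\subseteq\mathcal W$.

For a nontrivial member of $\mathscr D^\perp$, the average of its diagonal and product self-joinings is a nonergodic member of $\mathscr D^\perp$. Hence every member of $\mathscr D$ is ergodic.

An ergodic system has countably many eigenvalues, so it is disjoint from all but countably many circle rotations. It is therefore disjoint from the map $(x,y)\mapsto(x,y+x)$ on $\mathbb T^2$, whose ergodic components are rotations (compare [2]). So this map belongs to $\mathscr D^\perp$.

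For $\alpha\in\mathbb T$ and independent uniform $x,y,y'$, the law of $((x,y),(x+\alpha,y'))$ is a self-joining of this map. The coordinate $y'-y$ gives the rotation by $\alpha$ as a factor. Thus $\mathscr D^\perp$ contains every circle rotation. An ergodic system with an eigenvalue $e(\alpha)\ne1$ has a nontrivial factor in common with the rotation by $\alpha$. It follows that $\mathscr D\subseteq\mathcal W$.

Now $\mathcal W^\perp\subseteq\mathscr D^\perp$, so every system $\mathcal Y$ covered by Theorem 1 belongs to $\mathscr D^\perp$. In particular, a system $\mathcal Z\in\mathscr D$ is disjoint from all systems of local rank one. It has no nontrivial factor in $\mathcal G$, so it is mixing.

Suppose that some mean-zero $F$ on $\mathcal Z$ had $\sigma_F(E)>0$ for a Borel set $E$ of dimension less than $1$. Then $\Pi(E)F$ would generate a nontrivial factor satisfying condition 2 of Theorem 1, which is impossible. This proves part 1.

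For part 2, suppose first that all members of $\mathscr D$ have zero entropy. Then the fair coin shift belongs to $\mathscr D^\perp$. Take a nontrivial $\mathcal Z=(Z,\rho,R)\in\mathscr D$ and a nonconstant $\varphi:Z\to\mathbb F_2$. Let $(b_n)$ be fair coin tosses independent of $z$. The processes $(b_n)$ and $(b_n+\varphi(R^nz))$ form a self-joining of the coin shift. Their difference generates a nontrivial factor of $\mathcal Z$, a contradiction.

So some $\mathcal Z\in\mathscr D$ has positive entropy. By Sinai's theorem it has a Bernoulli factor, and hence a countable Lebesgue component. Let $\mathcal Y_0$ be the system from the proof of Corollary 2. The Koopman operator of $\mathcal Z\times\mathcal Y_0$ is that of $\mathcal Z$ plus one more countable Lebesgue component, so the two systems are spectrally isomorphic. But $\mathcal Y_0\in\mathscr D^\perp$, being a factor of a system covered by Theorem 1. Therefore $\mathcal Z\times\mathcal Y_0\notin\mathscr D$. ∎

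## 7 Singular spectrum

*Proof of Theorem 4.* Let $\lambda$ be the joining and $U$ its Koopman operator. Take bounded functions $f$, $g$ and $\varphi$ on $\mathcal X$, $\mathcal X'$ and $\mathcal Z$ respectively, with $\varphi$ of mean zero. We must show that $\int fg\varphi\,d\lambda=0$. The measure $\sigma_f$ is singular, and $\widehat\sigma_\varphi(n)\to0$ as $|n|\to\infty$.

Since $\mathcal X'$ and $\mathcal Z$ are independent, multiplication extends to an isometry $J:L^2(X')\otimes L^2(Z)\to L^2(\lambda)$. The formula
$$\rho_1(E)=\int f\cdot J\big((\Pi\otimes\Pi)(E)(g\otimes\varphi)\big)\,d\lambda$$
defines a complex measure $\rho_1\ll\sigma_g\times\sigma_\varphi$ on $\mathbb T^2$. It satisfies
$$\int e(mb+nc)\,d\rho_1(b,c)=\int f\cdot U^mg\cdot U^n\varphi\,d\lambda .$$
In the same way, independence of $\mathcal X$ and $\mathcal Z$ gives a complex measure $\rho_2\ll\sigma_f\times\sigma_\varphi$ with
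$$\int e(ma+nc)\,d\rho_2(a,c)=\int U^mf\cdot g\cdot U^n\varphi\,d\lambda=\int f\cdot U^{-m}g\cdot U^{n-m}\varphi\,d\lambda .$$
Comparing Fourier coefficients, we see that $\rho_2$ is the image of $\rho_1$ under $(b,c)\mapsto(-b-c,c)$.

Let $\xi_1=\sigma_f\times\sigma_\varphi$, and let $\xi_2$ be the image of $\sigma_g\times\sigma_\varphi$ under this map. Then $\rho_2$ is absolutely continuous with respect to both, and $\rho_2(\mathbb T^2)=\int fg\varphi\,d\lambda$. It suffices to prove that $\xi_1$ and $\xi_2$ are mutually singular.

Let $\xi$ be a positive measure with $\xi\le\xi_1$ and $\xi\le\xi_2$. Let $\Lambda_N$ be the Fejér kernel, and define
$$u_N(a)=\Big(\int\Lambda_N(a-x)\,d\sigma_f(x)\Big)^{1/2},\qquad v_N(a)=\Big(\int\Lambda_N(a+x)\,d\sigma_g(x)\Big)^{1/2}.$$
Convolve with $\Lambda_N$ in the first variable. The measures $\xi_1$ and $\xi_2$ acquire the densities $u_N(a)^2$ and $v_N(a+c)^2$ with respect to $da\,d\sigma_\varphi(c)$. The convolved $\xi$ has the same mass as $\xi$, and its density is at most the minimum of these two. Hence
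$$\xi(\mathbb T^2)\le\iint u_N(a)\,v_N(a+c)\,da\,d\sigma_\varphi(c)=\langle u_N,Pv_N\rangle_{L^2(\mathbb T)},$$
where $Pv(a)=\int v(a+c)\,d\sigma_\varphi(c)$.

The operator $P$ is diagonal in the Fourier basis with eigenvalues tending to zero, so it is compact. The sequences $(u_N)$ and $(v_N)$ are bounded in $L^2(\mathbb T)$. Since $\sigma_f$ is singular, $u_N\to0$ almost everywhere, and hence weakly. Thus $\|P^*u_N\|_2\to0$, and $\xi=0$. This proves the first assertion.

If $\mathcal X,\mathcal X'\in\mathscr D^\perp$ and $\mathcal Z\in\mathscr D\subseteq\mathcal S$, the two independence hypotheses hold in every joining. This gives the last assertion. ∎

## 8 Questions and Future Work

A system satisfying the conclusion of Theorem 1 has zero entropy, because all members of $\mathcal W^\perp$ do. We have not been able to decide whether this is the only restriction.

**Question 1.** Is every zero-entropy system a factor of a joining of two members of $\mathcal W^\perp$?

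A positive answer would complete Theorem 3. The class $\mathscr D$ there would consist of K-systems, and $\mathscr D^\perp$ would be the class of zero-entropy systems. Thus the dichotomy of Pinsker would be the only one of its kind.

The dimension hypothesis in Theorem 1 serves only to absorb the logarithmic factor in Lemma 12.

**Question 2.** Does Theorem 1 hold for every system generated by functions with singular spectral measures?

Finally, the two copies of $\mathcal X$ in our construction share an odometer factor, so the method says nothing about independent copies.

**Question 3.** Are $\mathcal W^\perp$ and $\mathcal S^\perp$ closed under direct products?
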